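\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{defin}{Definition}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{An Elementary Proof of the Approximate Optimality of Simple Schedules
for Half-Duplex Relay Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A conjecture of Brahma, \"{O}zg\"{u}r and Fragouli (ISIT'12) asserts that a
Gaussian diamond network with $N$ half-duplex relays can operate within a
constant gap of capacity with a {\it simple} schedule, one that uses at most
$N+1$ of the $2^N$ listen-transmit states. Cardone, Tuninetti and Knopp
obtained this conclusion for all memoryless networks in which the noises are
independent and independent inputs are approximately optimal. Their argument
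combines the Lov\'{a}sz extension, the greedy algorithm, a minimax theorem and
$N!$ linear programs. We give a short, self-contained proof of their theorem
that needs none of these tools. The idea is to subtract from the value of each
cut a small multiple of its squared cardinality. Two minimum cuts then never
have the same cardinality, so there are at most $N+1$ of them, and counting
linear equations transfers this bound from cuts to states.
\end{abstract}

\section{Introduction}

A Half-Duplex (HD) relay cannot listen while it transmits. A network with $N$
such relays therefore needs a schedule, which divides time among $2^N$
listen-transmit states. For Gaussian networks, the cut-set bound with
independent inputs and the best fixed schedule is within a constant gap of
capacity~\cite{CTKS}. Finding that schedule is a Linear Program (LP) with one
variable per state and one constraint per cut. A schedule that visits
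exponentially many states is impractical, so it matters how many states must
be {\it active}, i.e., used with positive probability. A schedule with at most
$N+1$ active states is called {\it simple}.

Bagheri {\it et al}~\cite{BMK} showed that simple schedules suffice for the
Gaussian diamond network with two relays. Brahma {\it et al}~\cite{BOF}
conjectured the same for every $N$, and a computer-assisted proof for
$N\leq 6$ was given in~\cite{BF}. The conjecture was extended to arbitrary
Gaussian topologies, see~\cite{CTKS}. The general theorem, which is not
restricted to Gaussian noise, is due to Cardone, Tuninetti and
Knopp~\cite{CTK}. Their proof starts from the submodularity of the cut values,
a result of Parvaresh and Etkin~\cite{PE}. It passes to the Lov\'{a}sz
extension, evaluates it by the greedy algorithm, exchanges a minimum and a
maximum twice, and ends with one LP for each permutation of the relays. The
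journal version~\cite{CTKj} takes the same route, and we know of no other
proof of the general statement.

A related line of work computes optimal schedules for special networks, such
as certain layered networks~\cite{EPSA}, line networks~\cite{ECFT}, and
networks in which one transmitting relay at a time is enough~\cite{JCM}. These
works rely on the topology or on conditions on the link strengths.

This paper proves the theorem of~\cite{CTK} in full from three facts: the
chain rule for mutual information, the existence of a non-zero solution to a
homogeneous linear system with more unknowns than equations, and the existence
of a maximum of a continuous function on a compact set.
{\it The number $N+1$ appears as the number of possible cardinalities of a
cut.}

The devices we use are classical. Replacing two sets by their union and
intersection, with a quadratic function of the cardinality to break ties, is
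the uncrossing technique of combinatorial optimization~\cite{EG,LRS}. Up to a
term linear in the cardinality, our perturbation of the cut values is the one
underlying the scaling algorithm in~\cite{IFF}. The equation count is the one
behind basic solutions of LPs~\cite{Chv}. Our contribution is the observation
that they give a direct proof of the scheduling theorem.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:main} states and
proves the theorem, compares the two proofs and gives examples.
Section~\ref{sec:concl} contains closing remarks.

\section{System Model}
\label{sec:model}

We adopt the model of~\cite{CTK}, which treats the HD constraint as
in~\cite{Kramer}. Node $0$ is the source, node $N+1$ is the destination, and
the nodes in $[1:N]:=\{1,\ldots,N\}$ are relays. The source input is denoted
by $X_{N+1}$ and the destination output by $Y_{N+1}$. Relay $k$ has input
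$X_k$, output $Y_k$ and state $S_k$, with $S_k=0$ when it listens and $S_k=1$
when it transmits. We write $X_{\cA}:=(X_i)_{i\in\cA}$, and likewise for other
variables, and we abbreviate $X:=X_{[1:N+1]}$, $Y:=Y_{[1:N+1]}$ and
$S:=S_{[1:N]}$. The channel is memoryless with law $\mathbb{P}_{Y|X,S}$, and
its alphabets need not be discrete. The input of a listening relay affects no
output, and the output of a transmitting relay carries no information. The
capacity is denoted by $\mathsf{C}$.

A {\it schedule} is a probability vector $\lambda=(\lambda_s)_{s\in\{0,1\}^N}$,
where $\lambda_s=\mathbb{P}[S=s]$. A {\it cut} is a set $\cA\subseteq[1:N]$,
which lists the relays on the destination side, and
$\cA^c:=[1:N]\setminus\cA$. For a given input law $\mathbb{P}_{X|S}$, let
\begin{align}
f_s(\cA)&:=I(X_{N+1},X_{\cA^c};Y_{N+1},Y_{\cA}|X_{\cA},S=s),
\label{eq:fs}\\
I_{\cA}(\lambda)&:=\sum_s\lambda_s f_s(\cA),\qquad
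\mathsf{R}(\lambda):=\min_{\cA\subseteq[1:N]}I_{\cA}(\lambda).
\label{eq:R}
\end{align}
Thus $I_{\cA}(\lambda)$, written $I_{\cA}^{(\text{fix})}$ in~\cite{CTK}, is
the value of the cut $\cA$ under the fixed schedule $\lambda$.

\section{Main Result}
\label{sec:main}

As in~\cite{CTK}, we fix an input law for which the quantities
in~\eqref{eq:fs} are real numbers, and optimize over the schedule. The
hypotheses are
\begin{subequations}
\label{eq:hyp}
\begin{align}
&\mathbb{P}_{X|S}=\prod_{i=1}^{N+1}\mathbb{P}_{X_i|S},
\label{eq:inputs}\\
&\mathsf{C}'-\mathsf{G}_1\leq\mathsf{C}\leq\mathsf{C}'+\mathsf{G}_2,
\quad \mathsf{C}':=\max_{\lambda}\mathsf{R}(\lambda),
\label{eq:gap}\\
&\mathbb{P}_{Y|X,S}=\prod_{i=1}^{N+1}\mathbb{P}_{Y_i|X,S},
\label{eq:noises}
\end{align}
\end{subequations}
where $\mathsf{G}_1,\mathsf{G}_2\geq 0$ depend only on $N$. They say that the
inputs are independent, that these inputs are approximately optimal, and that
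the noises are independent.

\begin{thm}[Cardone, Tuninetti and Knopp~\cite{CTK}]
\label{thm:main}
Under~\eqref{eq:hyp}, the maximum $\mathsf{C}'$ in~\eqref{eq:gap} is attained
by a schedule with at most $N+1$ active states.
\end{thm}

The inequalities in~\eqref{eq:gap} only serve to interpret $\mathsf{C}'$ as an
approximate capacity, and the proof does not use them. After two definitions
in Section~\ref{subsec:def}, the whole proof is in Section~\ref{subsec:proof}.
Sections~\ref{subsec:compare} and~\ref{subsec:ex} are commentary.

\subsection{Submodular Functions and Tight Cuts}
\label{subsec:def}

\begin{defin}[Submodular function]
A real function $f$ on the subsets of $[1:N]$ is submodular if
\begin{align*}
f(\cA\cup\cB)+f(\cA\cap\cB)\leq f(\cA)+f(\cB)
\quad\text{for all }\cA,\cB.
\end{align*}
\end{defin}

\begin{defin}[Perturbed problem and tight cuts]
For a fixed $\epsilon>0$, and with $\|\lambda\|^2:=\sum_s\lambda_s^2$, let
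\begin{align}
J_{\cA}(\lambda)&:=I_{\cA}(\lambda)-\epsilon|\cA|^2+\epsilon\|\lambda\|^2,
\label{eq:J}\\
\mathsf{R}_\epsilon(\lambda)&:=\min_{\cA\subseteq[1:N]}J_{\cA}(\lambda).
\end{align}
A cut $\cA$ is tight at $\lambda$ if
$J_{\cA}(\lambda)=\mathsf{R}_\epsilon(\lambda)$.
\end{defin}

The first square in~\eqref{eq:J} breaks ties between cuts, and the second
breaks ties between schedules.

\subsection{Proof of Theorem~\ref{thm:main}}
\label{subsec:proof}

We establish four claims in turn:
\begin{enumerate}
\item The cut values are submodular.
\item At any schedule, at most $N+1$ cuts are tight.
\item Every maximizer of $\mathsf{R}_\epsilon$ is simple.
\item Some maximizer of $\mathsf{R}$ is simple.
\end{enumerate}

\paragraph*{STEP 1}
This claim is from~\cite{PE}; we include a derivation valid for general
alphabets. Condition throughout on $S=s$ and put
$V_{\cA}:=(X_{\cA},Y_{\cA},Y_{N+1})$. For disjoint $\cA,\cK\subseteq[1:N]$ let
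$M:=I(X;Y_{\cA},Y_{N+1}|X_{\cA},X_{\cK})$. The chain rule gives
\begin{align*}
f_s(\cA)&=M+I(X_{\cK};V_{\cA}),\\
f_s(\cA\cup\cK)&=M+I(X;Y_{\cK}|X_{\cK},V_{\cA})\\
&=M+I(X;Y_{\cK}|X_{\cK})-I(V_{\cA};Y_{\cK}|X_{\cK}).
\end{align*}
The first line uses $I(X_{\cK};X_{\cA})=0$, by~\eqref{eq:inputs}, and the last
uses $I(V_{\cA};Y_{\cK}|X)=0$, by~\eqref{eq:noises}. Each information term on
the right is at most $f_s(\cA)$ or $f_s(\cK)$, hence finite. Subtracting,
\begin{multline*}
f_s(\cA\cup\cK)-f_s(\cA)\\
=I(X;Y_{\cK}|X_{\cK})-I(X_{\cK},Y_{\cK};V_{\cA}).
\end{multline*}
The right side cannot decrease when $\cA$ is replaced by a subset. Taking
$\cK=\cB\setminus\cA$ and the subset $\cA\cap\cB$, we get
\begin{align*}
f_s(\cA\cup\cB)-f_s(\cA)\leq f_s(\cB)-f_s(\cA\cap\cB).
\end{align*}
Averaging over $s$ shows that $\cA\mapsto I_{\cA}(\lambda)$ is submodular for
every schedule $\lambda$.

\paragraph*{STEP 2}
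Suppose that two distinct cuts $\cA,\cB$ of the same cardinality $k$ are tight
at $\lambda$. Their union and intersection have cardinalities $k+r$ and $k-r$
for some $r\geq 1$. Since $(k+r)^2+(k-r)^2>2k^2$, Step~1 gives
\begin{align*}
J_{\cA\cup\cB}(\lambda)+J_{\cA\cap\cB}(\lambda)
<J_{\cA}(\lambda)+J_{\cB}(\lambda)=2\mathsf{R}_\epsilon(\lambda).
\end{align*}
This is impossible, because both terms on the left are at least
$\mathsf{R}_\epsilon(\lambda)$. Hence there is at most one tight cut of each
cardinality $0,1,\ldots,N$.

\paragraph*{STEP 3}
Let $\lambda$ maximize the continuous function $\mathsf{R}_\epsilon$ over the
compact set of schedules, and let $\cA_1,\ldots,\cA_m$ be its tight cuts. By
Step~2, $m\leq N+1$. If $\lambda$ had more than $m$ active states, the $m$
homogeneous equations
\begin{align*}
\sum_s d_s=0,\quad
\sum_s d_s\big(f_s(\cA_j)-f_s(\cA_1)\big)=0,\ \ 2\leq j\leq m,
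\end{align*}
would have a solution $d\neq 0$ supported on the active states. Scale $d$ to
be so small that $\lambda\pm d$ are schedules, and that the strict
inequalities $J_{\cA}>J_{\cA_1}$ for $\cA\notin\{\cA_1,\ldots,\cA_m\}$ still
hold at $\lambda\pm d$. By the choice of $d$, the equalities
$J_{\cA_j}=J_{\cA_1}$ also still hold there. So $\cA_1$ is tight at both
points, and
\begin{align*}
\mathsf{R}_\epsilon(\lambda+d)+\mathsf{R}_\epsilon(\lambda-d)
&=J_{\cA_1}(\lambda+d)+J_{\cA_1}(\lambda-d)\\
&=2\mathsf{R}_\epsilon(\lambda)+2\epsilon\|d\|^2.
\end{align*}
This contradicts the maximality of $\lambda$. Thus $\lambda$ is simple.

\paragraph*{STEP 4}
On schedules we have
$\mathsf{R}-\epsilon N^2\leq\mathsf{R}_\epsilon\leq\mathsf{R}+\epsilon$. The
simple schedule $\lambda$ of Step~3 therefore satisfies
\begin{align*}
\mathsf{R}(\lambda)\geq\max\mathsf{R}_\epsilon-\epsilon
\geq\mathsf{C}'-\epsilon(N^2+1).
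\end{align*}
The simple schedules form a compact set, being a finite union of faces of the
probability simplex, so $\mathsf{R}$ attains a maximum on them. That maximum
is at least $\mathsf{C}'-\epsilon(N^2+1)$ for every $\epsilon>0$, and hence
equals $\mathsf{C}'$. \hfill$\blacksquare$

\subsection{On the relation to the earlier proof}
\label{subsec:compare}

The two proofs share only the claim of Step~1. From there on we use
submodularity once, through its defining inequality. No extension to the cube,
no minimax or duality theorem and no ordering of the relays is needed.

We also keep all $2^N$ cuts throughout, which avoids a delicate point. The
argument in~\cite{CTK} identifies $\mathsf{C}'$ with the smallest of the
values of $N!$ LPs, each of which retains only a chain of $N+1$ nested cuts.
It then takes an optimal basic solution of a minimizing LP. Such a solution
can violate the constraints of the discarded cuts, as the first example below
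shows. That route therefore needs a further argument to select a solution that
is good for the whole network.

Finally, the proof works for any finite set of states. In particular, the
bound remains $N+1$ when each relay has several independently switched
antennas, as was shown in~\cite{CTKj}.

\subsection{Examples}
\label{subsec:ex}

Both examples are deterministic channels with independent uniform binary
inputs. They satisfy~\eqref{eq:hyp} with $\mathsf{G}_1=\mathsf{G}_2=1$,
because $\mathsf{C}$ and $\mathsf{C}'$ lie in $[0,1]$.

First take the diamond network with $N=2$, $Y_k=(1-S_k)X_3$ for $k=1,2$, and
$Y_3=(S_1X_1,S_2X_2)$. Indexing the states by $s_1s_2$, we have
\begin{align*}
I_{\emptyset}&=\lambda_{01}+\lambda_{10}+2\lambda_{11},&
I_{\{1\}}&=\lambda_{00}+2\lambda_{01}+\lambda_{11},\\
I_{\{1,2\}}&=1-\lambda_{11},&
I_{\{2\}}&=\lambda_{00}+2\lambda_{10}+\lambda_{11}.
\end{align*}
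Here $\mathsf{C}'=1$, attained at $\lambda_{01}=\lambda_{10}=1/2$. All four
cuts have value $1$ at this schedule, so Step~2 would fail without the term
$-\epsilon|\cA|^2$. The LP that retains only the chain
$\emptyset\subset\{1\}\subset\{1,2\}$ also has value $1$. One of its optimal
basic solutions is $\lambda_{01}=1$, for which the discarded cut $\{2\}$ has
value $0$.

The second example shows that $N+1$ cannot be lowered in
Theorem~\ref{thm:main}. For $j\in[1:N+1]$, let $\sigma_j$ be the state in
which relay $j-1$ is the only transmitting relay; in $\sigma_1$ all relays
listen. Let node $j$ receive the bit sent by node $j-1$ in state $\sigma_j$,
and receive $0$ in every other state. Every cut has some node $j-1$ on the
source side with node $j$ on the destination side, and its value is then at
least $\lambda_{\sigma_j}$. The cut $\{j,\ldots,N\}$, which is empty for
$j=N+1$, has value exactly $\lambda_{\sigma_j}$. Hence
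$\mathsf{R}(\lambda)=\min_j\lambda_{\sigma_j}$, and the only optimal schedule
is uniform on $\sigma_1,\ldots,\sigma_{N+1}$.

\section{Conclusions}
\label{sec:concl}

We gave an elementary proof that $N+1$ states suffice in an HD network with
independent noises and approximately optimal independent inputs. After a small
quadratic perturbation, an optimal schedule has no more active states than
tight cuts, and it has at most one tight cut of each cardinality.

\begin{thebibliography}{99}

\bibitem{CTKS}
M.~Cardone, D.~Tuninetti, R.~Knopp, and U.~Salim, ``Gaussian half-duplex relay
networks: improved constant gap and connections with the assignment problem,''
{\it IEEE Trans. Inf. Theory}, vol.~60, 2014; arXiv:1304.5790.

\bibitem{BMK}
H.~Bagheri, A.~S. Motahari, and A.~K. Khandani, ``On the capacity of the
half-duplex diamond channel under fixed scheduling,'' {\it IEEE Trans. Inf.
Theory}, vol.~60, 2014.

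\bibitem{BOF}
S.~Brahma, A.~\"{O}zg\"{u}r, and C.~Fragouli, ``Simple schedules for
half-duplex networks,'' in {\it Proc. IEEE ISIT}, 2012.

\bibitem{BF}
S.~Brahma and C.~Fragouli, ``Structure of optimal schedules in diamond
networks,'' in {\it Proc. IEEE ISIT}, 2014, pp.~641--645.

\bibitem{CTK}
M.~Cardone, D.~Tuninetti, and R.~Knopp, ``The approximate optimality of simple
schedules for half-duplex multi-relay networks,'' arXiv:1410.7174, 2014.

\bibitem{PE}
F.~Parvaresh and R.~Etkin, ``Efficient capacity computation and power
optimization for relay networks,'' {\it IEEE Trans. Inf. Theory}, vol.~60,
2014.

\bibitem{CTKj}
M.~Cardone, D.~Tuninetti, and R.~Knopp, ``On the optimality of simple
schedules for networks with multiple half-duplex relays,'' {\it IEEE Trans.
Inf. Theory}, vol.~62, 2016; arXiv:1412.1993.

\bibitem{EPSA}
R.~Etkin, F.~Parvaresh, I.~Shomorony, and A.~S. Avestimehr, ``On min-cut
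algorithms for half-duplex relay networks,'' arXiv:1305.2548, 2013.

\bibitem{ECFT}
Y.~H. Ezzeldin, M.~Cardone, C.~Fragouli, and D.~Tuninetti, ``Efficiently
finding simple schedules in Gaussian half-duplex relay line networks,''
arXiv:1701.04426, 2017.

\bibitem{JCM}
S.~Jain, M.~Cardone, and S.~Mohajer, ``When an energy-efficient scheduling is
optimal for half-duplex relay networks?'' arXiv:2105.03064, 2021.

\bibitem{EG}
J.~Edmonds and R.~Giles, ``A min-max relation for submodular functions on
graphs,'' {\it Ann. Discrete Math.}, vol.~1, pp.~185--204, 1977.

\bibitem{LRS}
L.~C. Lau, R.~Ravi, and M.~Singh, {\it Iterative Methods in Combinatorial
Optimization}. Cambridge University Press, 2011.

\bibitem{IFF}
S.~Iwata, L.~Fleischer, and S.~Fujishige, ``A combinatorial strongly
polynomial algorithm for minimizing submodular functions,'' {\it J. ACM},
vol.~48, pp.~761--777, 2001.

\bibitem{Chv}
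V.~Chv\'{a}tal, {\it Linear Programming}. W.~H. Freeman, 1983.

\bibitem{Kramer}
G.~Kramer, ``Models and theory for relay channels with receive constraints,''
in {\it Proc. 42nd Allerton Conf. Communication, Control, and Computing},
2004.

\end{thebibliography}

\end{document}
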